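\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\str}{Str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\LIM}{LIM}
\renewcommand{\Re}{\mathop{\textnormal{Re}}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\EE{\mathcal E}
\def\LL{\mathcal L}
\def\db{\overline\partial}
\def\nn{\|\quad\|}

\begin{document}

\title{Contact versus Ray--Singer metrics on contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We compare the analytic torsion of the contact complex with
  Ray--Singer torsion, for unitary representations. In dimension $3$
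  we compute the ratio of the two associated metrics on every contact
  manifold, and find that they agree exactly when the Reeb flow is
  isometric. In all dimensions we prove that, after a natural
  rescaling of the complex, they agree on every Sasakian manifold. On
  the other hand, there is no contact manifold, of any dimension, on
  which the original or the rescaled contact metric is independent of
  the choices made to define it.
\end{abstract}

\maketitle

\section{Introduction}

The Ray--Singer torsion \cite{RS} of a closed manifold $M$, twisted by
a representation $\rho:\pi_1(M)\to U(N)$, defines a metric $\nn_{RS}$
on the line $\det H^*(M,\rho)$. In odd dimension this metric does not
depend on the Riemannian structure used to build it. When $M$ carries
a contact distribution $H$, the same cohomology is computed by Rumin's
contact complex \cite{Rumin94}, from which Rumin and Seshadri
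\cite{RuSe} obtained a second metric $\nn_C$. Its definition requires
a contact form $\theta$ and a calibrated almost complex structure
$J$. Their main result \cite[Theorem 4.2]{RuSe} is that
\begin{equation}\label{eq:equal}
  \nn_C=\nn_{RS}
\end{equation}
on $3$-dimensional CR Seifert manifolds, that is when the Reeb flow is
a circle action preserving $J$. They left open whether
\eqref{eq:equal} holds in general, and whether $\nn_C$ depends on
$(\theta,J)$ at all.

Albin and Quan \cite{AQ} have since proved that
$\ln(\nn_C/\nn_{RS})$ is always the integral of a local invariant,
without computing that invariant or deciding whether it vanishes. In
higher dimension Kitaoka introduced a rescaled torsion, whose metric
we denote by $\nn_Q$, and compared it with Ray--Singer torsion on
spheres and lens spaces \cite{Kit1,Kit2}. Its torsion function reduces
to the spectrum of the Reeb field on Sasakian manifolds
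\cite{Kit3,Rumin24}. From this Rumin \cite{Rumin24} derived
Lefschetz-type formulae on CR Seifert manifolds of any dimension, of
the kind found by Fried \cite{Fried} for the Reidemeister torsion of
acyclic representations. Henningsen \cite{Hen} has treated symmetric
contact manifolds.

\smallskip

Our first aim is to remove the Seifert hypothesis in dimension $3$.
Theorem~\ref{thm:three} states that on \emph{any} closed contact
$3$-manifold
\begin{equation}\label{eq:main}
  \nn_C=\exp\Bigl(-\frac{N\ln2}{8\pi^2}\int_M|A|^2\,\theta\wedge
  d\theta\Bigr)\,\nn_{RS}\,,
\end{equation}
where $A$ is the Tanaka--Webster torsion. Thus \eqref{eq:equal} holds
if and only if the Reeb flow preserves $J$, and the defect is the
energy studied by Chern and Hamilton \cite{CH}. The proof uses the
theorem of Albin and Quan to reduce to two universal constants. The
unknown one is then found by a second variation on the round sphere.

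We next remove the restriction on the dimension.
Theorem~\ref{thm:Sasaki} gives
\[
  \nn_Q=\nn_{RS}
\]
on \emph{all} closed Sasakian manifolds, with no assumption on the
Reeb orbits, the fundamental group or the cohomology. In dimension $3$
one has $\nn_Q=\nn_C$, so this contains the theorem of Rumin and
Seshadri.

One could still hope for an unconditional equality in dimension at
least $5$, where an obstruction such as \eqref{eq:main} might
disappear. We show in Theorem~\ref{thm:fail} that this is false in
every dimension and for both metrics. The metric $\nn_C$ already
varies among CR Seifert structures, while $\nn_Q$ varies to first
order under a conformal change of a Sasakian contact form. It follows
(Corollary~\ref{cor:never}) that on no contact manifold is $\nn_C$ or
$\nn_Q$ a contact invariant. We do not obtain a closed formula like
\eqref{eq:main} for non-Sasakian structures in dimension at least $5$.

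\smallskip

The paper is organised as follows. In \S\ref{sec:metrics} we recall
the metrics and the known results we rely on. Formula \eqref{eq:main}
is proved in \S\ref{sec:three}. Sasakian manifolds are treated in
\S\ref{sec:Sasaki}, and the dependence on $(\theta,J)$ in higher
dimension in \S\ref{sec:fail}. These last two sections do not use
\cite{AQ}.

\section{Torsion metrics of the contact complex}
\label{sec:metrics}

\subsection{The complex and its two metrics}

Let $(M,H)$ be a closed contact manifold of dimension $2n+1\geq3$,
with contact form $\theta$, Reeb field $T$, calibrated almost complex
structure $J$ and metric $g=d\theta(\cdot,J\cdot)+\theta^2$. All forms
take values in the flat Hermitian bundle of $\rho$. We also write $T$
for the Lie derivative along $T$, and set $L=d\theta\wedge\cdot$ and
$\Lambda=L^*$. For horizontal forms $\alpha,\beta\in\Omega^*H$,
\begin{equation}\label{eq:d}
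  d(\alpha+\theta\wedge\beta)=d_H\alpha+L\beta
  +\theta\wedge(T\alpha-d_H\beta)\,.
\end{equation}
The contact complex $(\EE^k,d_k)$ has $\EE^k=\Omega^kH\cap\ker\Lambda$
and $\EE^{2n+1-k}=*\EE^k$ for $k\leq n$. The differential $d_k$ is the
primitive part of $d_H$ for $k<n$, it is $d$ for $k>n$, and
\[
  d_n=D=\theta\wedge(T+d_HL^{-1}d_H)\,.
\]
Up to canonical isomorphism the complex depends only on $H$ and
$\rho$, and it computes $H^*(M,\rho)$; see \cite{Rumin94}.

Let $\tr^*$ denote the trace over the non-zero spectrum. For either
the de Rham or the contact complex, put
$\zeta_k(s)=\tr^*(d_k^*d_k)^{-s}$ and
\begin{equation}\label{eq:metric}
  \nn=\exp\Bigl(\frac12\sum_k(-1)^k\zeta_k'(0)\Bigr)\,|\quad|_{L^2}\,,
\end{equation}
where $|\quad|_{L^2}$ is induced on $\det H^*(M,\rho)$ by harmonic
forms. This defines $\nn_{RS}$ and $\nn_C$ respectively. For the
contact complex the exponential factor equals $\exp(\kappa'(0)/2)$,
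with
\[
  \kappa(s)=\sum_{k=0}^n(-1)^k(n+1-k)\,\zeta(\Delta_k)(s)\,,\qquad
  \zeta(\Delta_k)(s)=\dim H^k(M,\rho)+\tr^*\Delta_k^{-s}\,.
\]
Here $\Delta_k=(d_{k-1}d_{k-1}^*)^2+(d_k^*d_k)^2$ for $k<n$, and
$\Delta_n=(d_{n-1}d_{n-1}^*)^2+D^*D$.

Now, for $k\leq n$, multiply the inner product of $\EE^k$ by $(n-k)!$
and divide that of $\EE^{2n+1-k}$ by $(n-k)!$. We write $\nn_Q$,
$\Delta^Q_k$ and $\kappa_Q$ for the resulting objects. This divides
$d_k^*d_k$ by $|n-k|$ for $k\neq n$, so $\Delta_k^Q$ is the rescaled
Laplacian of \cite{Rumin00,Kit1}. Note that we rescale the $L^2$
metric on cohomology as well. From \eqref{eq:metric} and
$\zeta_{2n-k}=\zeta_k$ one gets
\begin{equation}\label{eq:QC}
  \ln\frac{\nn_Q}{\nn_C}=\sum_{k=0}^{n}(-1)^k\ln\bigl((n-k)!\bigr)\,
  \zeta(\Delta_k)(0)\,.
\end{equation}

\subsection{Variations and locality}

The Laplacians $\Delta_k$ and $\Delta_k^Q$ satisfy the Rockland
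condition. The heat kernel of a self-adjoint Rockland operator of even
Heisenberg order $v$, bounded from below, has an expansion on the
diagonal in the powers $t^{2(j-n-1)/v}$, $j\geq0$, with local
coefficients; see \cite{BGS}, \cite[Ch.~5]{Ponge} and
\cite[\S3.1]{RuSe}. It comes from a parametrix construction, and so it
is uniform in, and can be differentiated with respect to, smooth
parameters. We write $\LIM$ for the constant term as $t\searrow0$.

Suppose $(\theta,J)$ varies, and that the $L^2$ products on the
$\EE^k$ have derivative $\langle\alpha\,\cdot,\cdot\rangle$ for a
bundle endomorphism $\alpha$. Then by \cite[Corollary 3.7]{RuSe}
\begin{equation}\label{eq:var}
  (\ln\nn_C)^\bullet=\sum_{k=0}^n(-1)^k\LIM\tr(\alpha e^{-t\Delta_k})\,.
\end{equation}
The same formula holds for $\nn_Q$, with $\Delta^Q_k$; see
\cite[\S2]{Haller} for general Rockland complexes. For the variation
$\theta_\varepsilon=e^{\varepsilon\Upsilon}\theta$ one has
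$\alpha=(n+1-k)\Upsilon$ on $\EE^k$.

\begin{thm}[{Albin--Quan \cite[Corollary 3]{AQ}}]\label{thm:AQ}
  The number $\ln(\nn_C/\nn_{RS})$ is the integral over $M$ of a
  universal polynomial in the local invariants of $(\theta,J)$, which
  depends on $\rho$ only through its rank.
\end{thm}

\begin{rem}\label{rem:scale}
  When $\theta$ is multiplied by a constant $K$, this number changes
  by $\kappa(0)\ln K$, by \eqref{eq:var}, whereas the integral is a
  finite combination of powers of $K$. Hence only the scale-invariant
  part of the integral contributes. It also follows that $\kappa(0)=0$
  in all dimensions, so the question raised in \cite[\S3.2]{RuSe} is
  implicitly answered by \cite{AQ}.
\end{rem}

\section{The ratio of the two metrics in dimension $3$}
\label{sec:three}

We normalise the Tanaka--Webster torsion by
$|A|^2=|A_{11}|^2=\frac18|\LL_TJ|^2$, the last norm being the
Hilbert--Schmidt norm on $H$.

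\begin{thm}\label{thm:three}
  On any closed contact $3$-manifold, for any $\theta$, $J$ and
  $\rho:\pi_1(M)\to U(N)$,
  \[
    \ln\frac{\nn_C}{\nn_{RS}}=-\frac{N\ln2}{8\pi^2}\int_M|A|^2\,
    \theta\wedge d\theta\,.
  \]
  In particular $\nn_C\leq\nn_{RS}$, with equality if and only if
  $\LL_TJ=0$.
\end{thm}

For example, the unit tangent bundle of a closed hyperbolic surface
$\Sigma$, with its Liouville form and Sasaki metric, has $|A|^2=1$ and
volume $4\pi^2|\chi(\Sigma)|$. There the ratio is
$2^{N\chi(\Sigma)/2}$.

\subsection{Reduction to left-invariant structures on the sphere}

Modulo divergences, the local invariants with scale-invariant integral
are combinations of $R^2$ and $|A|^2$, where $R$ is the
Tanaka--Webster curvature; see the proof of \cite[Corollary
3.8]{RuSe}. By Theorem~\ref{thm:AQ} and Remark~\ref{rem:scale},
\[
  \ln\frac{\nn_C}{\nn_{RS}}=N\int_M(c_1R^2+c_2|A|^2)\,\theta\wedge
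  d\theta
\]
for universal constants $c_1,c_2$. On the round sphere $A=0$ and
$R\neq0$, so $c_1=0$ by \eqref{eq:equal}.

To find $c_2$, take $M=SU(2)$, the trivial representation, and a
left-invariant frame with
\[
  [X,Y]=-T\,,\qquad[T,X]=-2Y\,,\qquad[T,Y]=2X\,.
\]
Let $\theta$ be dual to $T$, so that $d\theta(X,Y)=1$ and
$\int\theta\wedge d\theta=4\pi^2$. Define
$J_\varepsilon X=e^\varepsilon Y$ and
$J_\varepsilon Y=-e^{-\varepsilon}X$. Then $\LL_TJ_\varepsilon$ has
eigenvalues $\pm4\sinh\varepsilon$, and
\begin{equation}\label{eq:c2}
  \ln\frac{\nn_{C,\varepsilon}}{\nn_{RS}}=16\pi^2c_2\sinh^2\varepsilon\,.
\end{equation}
It remains to show that the second derivative of the left-hand side at
$\varepsilon=0$ is $-4\ln2$.

\subsection{The second variation}

Put $E=(X-iY)/\sqrt2$, $F=E^*=-(X+iY)/\sqrt2$ and $\mathsf H=iT$.
These satisfy $[E,F]=\mathsf H$, $[\mathsf H,E]=2E$ and
$[\mathsf H,F]=-2F$. We represent $\beta\in\EE^1$ by
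$(u,v)=(\beta(E),\beta(F))$. The inner product of $J_\varepsilon$ is
then $\langle e^{\varepsilon\alpha}\cdot,\cdot\rangle$ with
$\alpha(u,v)=(v,u)$, while that of $\EE^0$ is constant.

We have $d_0f=(Ef,Ff)$. Also $D\beta=d\tilde\beta$, where the
extension $\tilde\beta$ of $\beta$ is fixed by $d\tilde\beta(E,F)=0$,
that is $\tilde\beta(\mathsf H)=Ev-Fu$. At $\varepsilon=0$ the
operator $*D$ is, up to sign,
$S\beta=(d\tilde\beta(\mathsf H,E),-d\tilde\beta(\mathsf H,F))$. This
gives
\[
  S=\begin{pmatrix}EF+\mathsf H-2&-E^2\\-F^2&FE-\mathsf H-2\end{pmatrix},
  \qquad
  d_0d_0^*=\begin{pmatrix}EF&E^2\\F^2&FE\end{pmatrix}.
\]
For $J_\varepsilon$ these become $e^{-\varepsilon\alpha}S$ and
$d_0d_0^*e^{\varepsilon\alpha}$, and $\Delta_1$ is the square of their
sum. Conjugating by $e^{\varepsilon\alpha/2}$, which commutes with
$\alpha$, we may take $\Delta_1=P_\varepsilon^2$ with
\[
  P_\varepsilon=e^{-\varepsilon\alpha/2}Se^{-\varepsilon\alpha/2}
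  +e^{\varepsilon\alpha/2}d_0d_0^*e^{\varepsilon\alpha/2}\,.
\]
One finds
\begin{equation}\label{eq:P}
  P_0=\begin{pmatrix}2EF+\mathsf H-2&0\\0&2FE-\mathsf H-2\end{pmatrix},
  \qquad P_0^\bullet=(E^2+F^2)\,\mathrm{Id}+2\alpha\,.
\end{equation}
Since $H^1(S^3)=0$, formula \eqref{eq:var} reads
\[
  \partial_\varepsilon\ln\nn_{C,\varepsilon}
  =-\tr\bigl(\alpha|2P_\varepsilon|^{-s}\bigr)_{s=0}\,.
\]

The joint eigenspaces of $\mathsf H$ and $EF+FE$ in $L^2(SU(2))$ are
indexed by pairs $(a,b)$ of positive odd integers. They have dimension
$(a+b)/2$, and carry the eigenvalues $\mathsf H=(a-b)/2$ and
$EF+FE=(ab-1)/2$. On such a space the two diagonal entries of $2P_0$
are $x\pm y$, where
\[
  x=ab-5\,,\qquad y=2(a-b)\,,\qquad x\pm y=(a\mp2)(b\pm2)-1\neq0\,.
\]
In an eigenbasis of $P_0$ with eigenvalues $\mu_i$, the derivative of
$f(P_\varepsilon)$ has entries
$(P_0^\bullet)_{ij}\,(f(\mu_i)-f(\mu_j))/(\mu_i-\mu_j)$. Only the term
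$2\alpha$ of \eqref{eq:P} contributes to its trace against $\alpha$.
Hence for large $\Re s$
\begin{equation}\label{eq:Z}
  \partial_\varepsilon\tr\bigl(\alpha|2P_\varepsilon|^{-s}\bigr)_{\varepsilon=0}
  =4Z(s)\,,\qquad
  Z(s)=\sum_{a,b}\frac{a+b}2\cdot\frac{|x+y|^{-s}-|x-y|^{-s}}y\,,
\end{equation}
the quotient being extended by continuity to $y=0$. The identity
persists under meromorphic continuation, so the second derivative we
need is $-4Z(0)$.

\begin{lemma}
  One has $Z(0)=\ln2$.
\end{lemma}

\begin{proof}
  Define
  \[
    \Phi_s(\xi,\eta)=\frac{|1-5\xi\eta+2(\eta-\xi)|^{-s}
      -|1-5\xi\eta-2(\eta-\xi)|^{-s}}{2s(\eta-\xi)}\,.
  \]
  This is entire in $s$ and smooth near the compact set
  $\{0,1,\frac13,\frac15,\dots\}^2$. It is symmetric, and even in
  $(\xi,\eta)$. By symmetry
  \[
    Z(s)=s\sum_{a,b}a^{-s}b^{-s-1}\Phi_s(1/a,1/b)\,.
  \]
  Write $\Phi_s=p_s(\eta)+\xi q_s(\eta)+\xi^2r_s(\xi,\eta)$, where
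  $q_s(0)=0$ by evenness. The series
  $\zeta_o(s)=\sum_aa^{-s}=(1-2^{-s})\zeta(s)$ vanishes at $0$ and has
  residue $\frac12$ at $1$. For $f$ smooth,
  $\sum_bb^{-s-1}f(1/b)-f(0)\zeta_o(s+1)$ is holomorphic for
  $\Re s>-1$. Therefore at $s=0$ the term $p$ contributes nothing, the
  term $q$ contributes $\frac12\sum_bb^{-1}q_0(1/b)$, and the term $r$
  contributes $\frac12\sum_aa^{-2}r_0(1/a,0)$.

  Let $l_b=\ln|(b+2)/(b-2)|$. From
  \[
    \Phi_0(\xi,\eta)=-\frac1{2(\eta-\xi)}
    \ln\Bigl|\frac{1-5\xi\eta+2(\eta-\xi)}{1-5\xi\eta-2(\eta-\xi)}\Bigr|
  \]
  we obtain
  \begin{align*}
    b^{-2}r_0(1/b,0)&=\Phi_0(1/b,0)-\Phi_0(0,0)=2-\tfrac12bl_b\,,\\
    b^{-1}q_0(1/b)&=2-\tfrac12bl_b
    +\tfrac12\Bigl(\frac1{b+2}-\frac1{b-2}\Bigr)\,.
  \end{align*}
  The last bracket telescopes to zero over the positive odd integers,
  so $Z(0)=\frac12\sum_b(4-bl_b)$. Finally
  \begin{align*}
    \sum_{b\leq2j-1}bl_b
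    &=-4\ln(2j-1)!!+(2j+1)\ln(2j-1)+(2j-1)\ln(2j+1)\\
    &=4j-2\ln2+o(1)\,,
  \end{align*}
  by Stirling's formula $\ln(2j-1)!!=j\ln(2j)-j+\frac12\ln2+o(1)$.
\end{proof}

Comparison with \eqref{eq:c2} gives $32\pi^2c_2=-4\ln2$, which proves
Theorem~\ref{thm:three}.

\section{Contact and Ray--Singer metrics of Sasakian manifolds}
\label{sec:Sasaki}

The structure $(\theta,J)$ is \emph{Sasakian} if $J$ is integrable and
$\LL_TJ=0$.

\begin{thm}\label{thm:Sasaki}
  On any closed Sasakian manifold, and for any unitary representation,
  \[
    \nn_Q=\nn_{RS}\,.
  \]
\end{thm}

Together with \eqref{eq:QC}, this also determines $\nn_C/\nn_{RS}$ on
these manifolds.

\subsection{Splitting horizontal forms into blocks}

Let $\ell=-iT$, a self-adjoint operator. Here $d_H=\partial+\db$, the
operator $\ell$ commutes with $\partial$, $\db$, $L$ and their
adjoints, and the following K\"ahler identities hold on $k$-forms; see
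\cite[\S4]{Rumin00} or \cite[\S3]{Kit3}:
\begin{equation}\label{eq:Kahler}
  \begin{gathered}
    \partial^2=\db^2=0\,,\quad\partial\db+\db\partial=-iL\ell\,,\quad
    [L,\partial]=[L,\db]=0\,,\quad[\Lambda,L]=n-k\,,\\
    [\Lambda,\partial]=i\db^*\,,\quad[\Lambda,\db]=-i\partial^*\,,\quad
    \partial\db^*+\db^*\partial=0\,,\quad
    \Delta_\partial-\Delta_{\db}=(n-k)\ell\,.
  \end{gathered}
\end{equation}
They show that $\Delta_{\db}-p\ell$, acting on $(p,q)$-forms, commutes
with all these operators. Hence so does
\[
  \Box=2\Delta_{\db}-2p\ell+\ell^2+n^2+1\geq1\,,
\]
which is an \emph{elliptic} operator with the principal symbol of the
Laplacian of $g$.

In a joint eigenspace of $\Box$ and $\ell$, pick a unit form $\phi$ of
pure bidegree and of lowest degree $k$. It is killed by $\partial^*$,
$\db^*$ and $\Lambda$. We set $m=n-k\geq0$ and write
\[
  \ell\phi=\lambda\phi\,,\quad\Delta_\partial\phi=a\phi\,,\quad
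  \Delta_{\db}\phi=b\phi\,,\quad\nu=a+b\,,\qquad\text{so that}\quad
  a-b=m\lambda\,.
\]
By \eqref{eq:Kahler}, the forms $L^j\phi$, $L^j\partial\phi$,
$L^j\db\phi$ and $L^j\partial\db\phi$ span a space $W$ that is stable
under all the operators. We call it a \emph{block}. Repeating this in
the orthogonal complement, we split $\Omega^*H$ into an orthogonal sum
of blocks. A block is \emph{long} if $ab>0$, \emph{short} if $ab=0$
and $\lambda\neq0$, and \emph{harmonic} if $a=b=\lambda=0$. Let
$\chi(W)=\sum_j(-1)^j\dim W^j$. The next lemma is in substance due to
Kitaoka \cite{Kit3} and Rumin \cite{Rumin24}; we prove the form we
need.

\begin{lemma}\label{lem:blocks}
  The non-zero eigenvalues of $d_j^*d_j$ on $W\cap\EE^j$, $j\leq n$,
  are as follows.
  \begin{enumerate}
  \item If $W$ is long, they are $\nu$ in degree $k$ and, in degree
    $k+1$, either $\frac{m-1}m\nu$ if $m\geq2$ or $\nu^2$ if $m=1$.
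    Moreover $\chi(W)=0$.
  \item If $W$ is short, there is only one, in degree $k$, equal to
    $m|\lambda|$ if $m\geq1$ and to $\lambda^2$ if $m=0$. Moreover
    $\chi(W)=(-1)^k$.
  \item If $W$ is harmonic, there are none.
  \end{enumerate}
  Hence $\Delta^Q=\mu_W^2$ on the primitive part of $W$, where
  $\mu_W=\nu/m$ for long blocks and $\mu_W=|\lambda|$ otherwise.
\end{lemma}

\begin{proof}
  The forms $\partial\phi$ and $\db\phi$ are primitive, with squared
  norms $a$ and $b$. If $m=0$ they vanish, and
  $D\phi=i\lambda\,\theta\wedge\phi$. If $m\geq1$, then
  \eqref{eq:Kahler} gives
  \begin{equation}\label{eq:psi}
    \partial\db\phi=\psi+\frac{ib}mL\phi\,,\qquad
    \db\partial\phi=-\psi-\frac{ia}mL\phi\,,\qquad
    \|\psi\|^2=\frac{m-1}m\,ab\,,
  \end{equation}
  with $\psi$ primitive. The last formula follows from
  $\langle\partial\db\phi,\db\partial\phi\rangle=-ab$ and
  $\|L\phi\|^2=m$. The primitive part of $W$ is spanned by $\phi$,
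  $\partial\phi$, $\db\phi$ and $\psi$. When non-zero, these generate
  Lefschetz strings of lengths $m+1$, $m$, $m$ and $m-1$, which gives
  $\chi(W)$.

  Now $d_k\phi=\partial\phi+\db\phi$ has squared norm $\nu$, and
  $d_{k+1}\db\phi=-d_{k+1}\partial\phi$. This last form vanishes if
  $ab=0$. For a long block it equals $\psi$ if $m\geq2$, and
  $i\theta\wedge(b\,\partial\phi+a\,\db\phi)$ if $m=1$. The eigenvalue
  in degree $k+1$ is its squared norm multiplied by $1/a+1/b$.
\end{proof}

Since a primitive $j$-form generates a string of length $n+1-j$, we
get, up to the constant coming from cohomology,
\begin{equation}\label{eq:kappaQ}
  \kappa_Q(z)=\sum_{W,\ \lambda\neq0}\chi(W)\,|\lambda|^{-2z}\,.
\end{equation}

\subsection{A common regularisation}

We shall compare both torsions block by block, using $\Box$ as a
cut-off. This is possible because there is no multiplicative anomaly
in odd dimension, as observed by Kontsevich and Vishik \cite{KV}. We
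need the following simple case.

\begin{lemma}\label{lem:odd}
  Let $\Delta\geq0$ and $\Box\geq1$ be commuting self-adjoint
  second-order differential operators with principal symbol
  $|\xi|_g^2$, on a closed manifold of odd dimension. Then
  $\tr^*(\Delta^{-z}\Box^{-s})$ extends holomorphically to
  $\{(z,s)\in\C^2\mid z+s\notin\frac12+\Z\}$.
\end{lemma}

\begin{proof}
  The operator $P=\Delta-\Box$ has order at most $1$, so its
  eigenvalues are $O(\Box^{1/2})$. The binomial formula shows that the
  trace differs from
  \[
    \sum_{j<r}\binom{-z}j\tr(P^j\,\Box^{-z-s-j})
  \]
  by a function holomorphic for $\Re(z+s)>(\dim M-r)/2$. Since $P^j$
  is differential, $\tr(P^je^{-t\Box})$ expands in powers of $t$ with
  exponents in $\Z-\frac12\dim M$; see \cite[\S1.7]{Gilkey}. So the
  poles of $\tr(P^j\Box^{-w})$ lie in $\frac12+\Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Sasaki}}

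Let $\Delta'=2\Delta_{\db}+\ell^2$ on $\Omega^*H$. In each block,
$\db+\db^*$ pairs the even and odd eigenforms of $\Delta'$ outside
$\ker\Delta_{\db}$. Writing $\str$ for the trace graded by degree, we
get
\[
  G_1(z,s):=\str^*(\Delta'^{-z}\Box^{-s})
  =\sum_{W,\ \lambda\neq0}\chi(W)\,|\lambda|^{-2z}\,\Box_W^{-s}\,,
\]
where $\Box_W$ is the value of $\Box$ on $W$. By \eqref{eq:kappaQ},
$\kappa_Q'(0)=\partial_zG_1(0,0)$.

Extend $\Box$ to $\Omega^*M$ so that it commutes with
$\theta\wedge\cdot$. By \eqref{eq:d} it commutes with $d$ and $d^*$.
With the Hodge--de Rham Laplacians $\Delta^{dR}_j$, set
\[
  G_2(z,s)=\sum_j(-1)^{j+1}j\,\tr^*\bigl((\Delta_j^{dR})^{-z}\Box^{-s}\bigr)\,.
\]
The exponent in \eqref{eq:metric} for the de Rham complex is
$\frac12\partial_zG_2(0,0)$. For large $\Re s$,
\[
  \tfrac12\partial_zG_2(0,s)=\sum_W\Box_W^{-s}\ln\tau(W)\,,
\]
where $\tau(W)=\prod_j\det{}^*(d^*d\mid\text{degree }j)^{(-1)^{j+1}/2}$
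is the torsion of the finite-dimensional complex
$W\oplus\theta\wedge W$. There are three cases.

\smallskip

$\bullet$ If $\lambda\neq0$, then by \eqref{eq:d} the differential
maps $W$ isomorphically onto $\theta\wedge W$ modulo $W$, by the
scalar $i\lambda$. The complex is acyclic. Computing its torsion with
orthonormal bases of the $W^j$, as in \cite[Proposition 2.6 and
\S2.2]{RuSe}, gives $\tau(W)=|\lambda|^{-\chi(W)}$.

$\bullet$ If $\lambda=0$ and $W$ is long, then $(W,d_H)$ is an acyclic
subcomplex. The quotient is isometric to it, up to sign and a shift of
degree. The two torsions cancel, and $\tau(W)=1$.

$\bullet$ If $W$ is harmonic, then
$d(\theta\wedge L^j\phi)=L^{j+1}\phi$ for $0\leq j<m$. This gives the
eigenvalues $(j+1)(m-j)$ in the degrees $k+2j+1$, so that
$\tau(W)=(m!)^{(-1)^k}$.

\smallskip

There are finitely many harmonic blocks. Hence
\[
  \tfrac12\partial_zG_2(0,s)-\tfrac12\partial_zG_1(0,s)
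  =\sum_{W\ \mathrm{harmonic}}(-1)^k\ln(m!)\,\Box_W^{-s}
\]
for large $\Re s$, and also at $s=0$ by Lemma~\ref{lem:odd}.

Finally, both complexes have the same harmonic forms, namely the
$\phi$ and $\theta\wedge L^m\phi$ from the harmonic blocks. Their
degrees are $k$ and $2n+1-k$. The rescaling that defines $\nn_Q$
therefore multiplies $|\quad|_{L^2}$ by $(m!)^{(-1)^k}$ for each such
block. This is exactly the discrepancy just found, and the theorem
follows.\qed

\section{Dependence on the metric in higher dimension}
\label{sec:fail}

\begin{thm}\label{thm:fail}
  Let $n\geq2$. In dimension $2n+1$ there exist:
  \begin{enumerate}
  \item a family $(\theta,J_\delta)$ of CR Seifert structures along
    which $\ln\nn_C$ has non-zero derivative;
  \item a CR Seifert structure $(\theta,J)$ and a function $\Upsilon$
    such that $\ln\nn_Q$ has non-zero derivative at $\varepsilon=0$
    along $(e^{\varepsilon\Upsilon}\theta,J)$.
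  \end{enumerate}
\end{thm}

By \eqref{eq:var} these derivatives are local and proportional to $N$,
so we are free to choose $\rho$ in the proof. The failure then spreads
to all contact manifolds.

\begin{cor}\label{cor:never}
  On every closed contact manifold, and for every unitary
  representation, both $\nn_C$ and $\nn_Q$ depend on $(\theta,J)$. In
  particular each differs from $\nn_{RS}$ for some choice of
  $(\theta,J)$.
\end{cor}

\begin{proof}
  By Theorem~\ref{thm:fail}, or by \S\ref{sec:three} if $n=1$, the
  local density that integrates to \eqref{eq:var} is non-zero at some
  point of some example. By Darboux's theorem the germ of $(\theta,J)$
  at that point can be transplanted to the given manifold, and it
  extends to a global pair. The density is pointwise linear in
  $\alpha$. Multiplying the variation by a suitable bump function thus
  gives a non-zero derivative.
\end{proof}

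\subsection{Circle bundles over products of surfaces}

Fix $r\in\{1,2\}$; these values will give parts (1) and (2)
respectively. Consider surfaces $\Sigma_1,\dots,\Sigma_n$ of areas
$2\pi e_j$, with $e_j$ even integers, such that:
\begin{itemize}
\item $\Sigma_1$ is a sphere with an arbitrary metric, of curvature
  $K$;
\item $\Sigma_2$ is a flat torus if $r=2$;
\item $\Sigma_j$ is a round sphere, of curvature $K_j=2/e_j$, for
  $j>r$.
\end{itemize}
Let $M$ be the Sasakian circle bundle over their product, with fibres
of length $2\pi$ and $d\theta$ the K\"ahler form. As the $e_j$ are
even, $M$ has a double cover that is non-trivial on the fibres. We
twist by the associated flat line bundle. Then the eigenvalues
$\lambda$ of $\ell$ run over $\frac12+\Z$, and there is no cohomology.
The $\lambda$-eigenspace in $\Omega^*H$ is the tensor product over $j$
of the spaces of forms on $\Sigma_j$ with values in a line bundle of
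degree $\lambda e_j$.

Choose the metric of $\Sigma_1$ so that the trace-free Hessian
$\alpha$ of $\Upsilon=K$ is not identically zero. Deform the inner
product on $T^*\Sigma_1$ to
$\langle e^{\delta\alpha}\cdot,\cdot\rangle$. The area form is
unchanged, so this defines CR Seifert structures $(\theta,J_\delta)$.
From now on a dot denotes $\partial_\delta$ at $\delta=0$. Since
$2\dot K=-\operatorname{div}\operatorname{div}\alpha$,
\begin{equation}\label{eq:K2}
  \frac d{d\delta}\Big|_{\delta=0}\int_{\Sigma_1}K^2
  =-\int_{\Sigma_1}|\alpha|^2\neq0\,.
\end{equation}

For $\lambda>0$, long blocks contain no $\db$-harmonic form, and each
short block contains exactly one, its generator $\phi$. The number of
short blocks with given $(\lambda,m)$ is thus a dimension of Dolbeault
cohomology. By the K\"unneth formula it does not depend on $\delta$.
The case $\lambda<0$ is conjugate.

For fixed $\lambda$ we deal with elliptic operators on the base that
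are analytic in $\delta$. Apply Rellich's theorem in each bidegree to
the commuting families $\Box$ and
$\partial\partial^*+\db\db^*+L\Lambda$. It shows that the generators
$\phi$ can be chosen analytically in $\delta$, since no long block
degenerates into short ones. In particular each long block has a
well-defined $\dot\nu$.

\smallskip

Let $\Delta_H=\Delta_\partial+\Delta_{\db}$, and put $u=t\lambda$,
$c=\cos\omega$ and $U_m(c)=\sin m\omega/\sin\omega$. Define the
character
\[
  \ch W=\sum_j(-1)^je^{i(j-n)\omega}\tr(e^{-t\Delta_H}\mid W^j)\,.
\]
The operator $\Delta_H$ commutes with $L$. It equals $\nu$,
$\nu+\lambda$, $\nu-\lambda$ and $\nu$ on $\phi$, $\partial\phi$,
$\db\phi$ and $\psi$. As $U_{m+1}+U_{m-1}=2cU_m$, we find
\[
  \ch W=
  \begin{cases}
    (-1)^k\,2(c-\cosh u)\,e^{-t\nu}U_m&\text{if $W$ is long,}\\
    (-1)^k\bigl(e^{-m|u|}U_{m+1}-e^{-(m+1)|u|}U_m\bigr)
    &\text{if $W$ is short.}
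  \end{cases}
\]
Applying this with $n=1$, the character of the factor $\Sigma_j$ is
\[
  \ch_j=2(c-\cosh u)\,\Theta_j+\chi(\Sigma_j)\,,
\]
where $\Theta_j(t,\lambda)$ is the trace of $e^{-t\Delta_H}$ on its
forms of degree $0$. The character of the whole $\lambda$-eigenspace
is $\prod_j\ch_j$. Differentiating in $\delta$ removes the short
blocks, and leaves for each $\lambda$
\begin{equation}\label{eq:char}
  -t\sum_{W\ \mathrm{long}}(-1)^k\,\dot\nu\,e^{-t\nu}\,U_m
  =\dot\Theta_1\prod_{j\geq2}\ch_j\,.
\end{equation}

\subsection{A positive heat coefficient}

For $|\gamma|\leq r-1$ define $Y_m(t,\gamma)$ by
\begin{equation}\label{eq:Y}
  \sum_\lambda e^{-\gamma u}\,\Theta_1\cdots\Theta_r\prod_{j>r}\ch_j
  =\sum_{m=1}^{n-r+1}Y_m(t,\gamma)\,U_m(c)\,.
\end{equation}

\begin{lemma}\label{lem:positive}
  As $t\searrow0$, $Y_m$ has an expansion in integer powers of $t$,
  uniform in $\gamma$ and differentiable in $\delta$. Its
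  $t^{1-r}$-coefficient $y_m(\gamma)$ is $e_2\cdots e_n$ times a
  polynomial in $K_{r+1},\dots,K_n$. In this polynomial the monomial
  $K_{r+1}\cdots K_n$ has coefficient $c_m(\gamma)\int_{\Sigma_1}K^2$,
  with $c_m(\gamma)>0$.
\end{lemma}

\begin{proof}
  Up to sign, $Y_m$ is the heat trace of $\Delta_H+\gamma\ell$ on the
  bundle of primitive forms of degree $n-r+1-m$ along
  $\Sigma_{r+1}\times\dots\times\Sigma_n$. On $(p,q)$-forms its
  principal part is the sub-Laplacian plus $(\gamma+p-q)\ell$, and
  $|\gamma+p-q|\leq n-1<n$. It is therefore a Rockland operator, and
  the expansion exists and is local. By homogeneity, the coefficient
  of $K_{r+1}\cdots K_n$ is the integral of an invariant of weight $4$
  of $\Sigma_1$, that is of a combination of $K^2$ and $\Delta K$. So
  it has the stated form, and we may compute $c_m$ with $\Sigma_1$
  round.

  On a round sphere $\Sigma_j$ the eigenvalues in degree $0$ are
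  $(2q+1)|\lambda|+K_jq(q+1)$, $q\geq0$, with multiplicities
  $e_j|\lambda|+2q+1$. Hence $t\Theta_j=\frac12e_j\Psi(u,tK_j)$, where,
  with $h(u)=u/\sinh u$,
  \[
    \Psi(u,\sigma)=2\sum_{p\in\frac12+\mathbb N}(|u|+\sigma p)\,
    e^{-2p|u|-\sigma(p^2-1/4)}
    =\frac{e^{\sigma/4}}{\sqrt{\pi\sigma}}\int_\R e^{-x^2/\sigma}\,
    h(|u|+ix)\,dx\,.
  \]
  The second equality comes from $h(z)=2z\sum_pe^{-2pz}$. For $\sigma$
  a fixed multiple of $t$ and $|u|\geq t/2$, the region $|x|\geq1$ is
  negligible, because $|h(|u|+ix)|\leq(|u|+|x|)/\sinh|u|$. Taylor
  expansion on $|x|\leq1$ then gives, for every $I$,
  \[
    \Psi(u,\sigma)=\sum_{i<I}\sigma^ih_i(u)
    +O\bigl(\sigma^I(1+|u|)e^{-|u|}\bigr)\,,\qquad
    h_i=\frac1{i!}\Bigl(\frac{1-\partial_u^2}4\Bigr)^ih\,.
  \]
  On the torus $t\Theta_2=\frac12e_2h(u)$. For $j>r$ we have
  $t\ch_j=e_j\bigl((c-\cosh u)\Psi(u,tK_j)+tK_j\bigr)$.

  Insert these expansions into \eqref{eq:Y}. The coefficients are
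  Schwartz functions of $u=t\lambda$, so by Poisson summation we may
  replace $\sum_\lambda$ by $t^{-1}\int_\R du$. Extracting the
  monomial $K_1^2K_{r+1}\cdots K_n$ yields
  \[
    \sum_mc_m(\gamma)\,U_m(c)=\frac1{2^{r+1}\pi}\int_\R e^{-\gamma u}\,
    h_2\,h^{r-1}\bigl(1-h_1\cosh u+h_1c\bigr)^{n-r}\,du\,.
  \]
  Explicitly, the even functions $h_1$ and $h_2$ are
  \[
    h_1=\frac{\sinh u\cosh u-u}{2\sinh^3u}\,,\qquad
    h_2=\frac{2u\sinh^2u+3u-3\sinh u\cosh u}{4\sinh^5u}\,.
  \]
  Let $u>0$. Clearly $h_1>0$. The numerator of $h_2$ vanishes at $0$
  and has derivative $4\sinh u\,(u\cosh u-\sinh u)>0$, so $h_2>0$.
  Moreover
  \[
    2\sinh^3u\,(1-h_1\cosh u)=\sinh^3u+u\cosh u-\sinh u>0\,.
  \]
  Thus every power $c^i$ with $0\leq i\leq n-r$ has a positive
  coefficient in the integral. Each $c^i$ is a non-negative
  combination of the $U_m$ in which $U_{i+1}$ occurs. This proves that
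  $c_m(\gamma)>0$.
\end{proof}

We shall use the lemma as follows. Take any non-zero combination of
the $\dot y_m(\gamma)$ with non-negative weights independent of the
$e_j$. By \eqref{eq:K2} it is $e_2\cdots e_n$ times a non-zero
polynomial in $K_{r+1},\dots,K_n$. It is therefore non-zero for
suitable even integers $e_{r+1},\dots,e_n$.

\subsection{Proof of Theorem~\ref{thm:fail} (1)}

Take $r=1$. By Theorem~\ref{thm:Sasaki} and \eqref{eq:QC}, for every
$\delta$,
\[
  \ln\frac{\nn_C}{\nn_{RS}}=-\sum_{m=1}^n(-1)^{n-m}\ln m\cdot
  \zeta_{n-m}(0)\,.
\]
Let $\beta_m(s)$ be the sum of $\nu^{-s}$ over the long blocks with
given $m$, so that $\beta_{n+1}=0$. By Lemma~\ref{lem:blocks},
\[
  \dot\zeta_{n-m}(s)=\dot\beta_m(s)
  +\Bigl(\frac{m+1}m\Bigr)^s\dot\beta_{m+1}(s)\,.
\]
Summing \eqref{eq:char} over $\lambda$ and taking a Mellin transform
gives $(-1)^{n-m}\dot\beta_m(0)=\dot y_m(0)$. Hence
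\[
  \frac d{d\delta}\Big|_{\delta=0}\ln\nn_C
  =-\sum_{m=2}^n\ln\Bigl(\frac m{m-1}\Bigr)\,\dot y_m(0)\,.
\]
This is non-zero for suitable $e_j$.\qed

\subsection{Proof of Theorem~\ref{thm:fail} (2)}

Take $r=2$. Let $\str_W\Upsilon$ be the graded trace of the
compression to $W$ of multiplication by $\Upsilon$. Since $\Upsilon$
commutes with $L$ and $\Lambda$, formula \eqref{eq:var} and
Lemma~\ref{lem:blocks} show that the derivative of $\ln\nn_Q$ along
$e^{\varepsilon\Upsilon}\theta$ is the value at $s=0$ of
\[
  \Xi(s)=\sum_W\mu_W^{-s}\,\str_W\Upsilon\,.
\]
The main point is that this conformal variation can be read from the
Sasakian deformation $J_\delta$.

\begin{lemma}\label{lem:str}
  For a long block,
  \[
    \str_W\Upsilon=(-1)^k\frac{2m\,\dot\nu}{\nu^2-m^2\lambda^2}\,.
  \]
  For each $\lambda$, the sum of $\str_W\Upsilon$ over the short
  blocks is zero.
\end{lemma}

\begin{proof}
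  Let $\alpha^+=\db^*[\partial,\Upsilon]+[\partial,\Upsilon]\db^*$. In
  a unitary coframe of $\Sigma_1$ this is the algebraic operator
  $\Upsilon_{11}\,\theta^1\wedge\iota_{\bar1}$. The derivative in
  $\delta$ of the inner product on $\Omega^*H$ is therefore given by
  $\alpha=\alpha^++(\alpha^+)^*$. The number $\nu$ is the eigenvalue
  of $d_k^*d_k$ on $\phi$, and $d_k$ does not depend on $J$. So
  \[
    \dot\nu=\langle\alpha\,d_k\phi,d_k\phi\rangle
    -\nu\langle\alpha\phi,\phi\rangle
    =2\Re\langle\alpha^+\db\phi,\partial\phi\rangle\,,
  \]
  because $\alpha^+$ shifts the bidegree by $(1,-1)$. Expanding
  $\alpha^+$ into four terms, and using \eqref{eq:Kahler} and
  \eqref{eq:psi}, we obtain
  \begin{align*}
    \langle\alpha^+\db\phi,\partial\phi\rangle
    &=\frac{m+1}m\,ab\,\langle\Upsilon\phi,\phi\rangle
    -b\,\langle\Upsilon\partial\phi,\partial\phi\rangle
    -a\,\langle\Upsilon\db\phi,\db\phi\rangle
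    +\langle\Upsilon\psi,\psi\rangle\\
    &=(-1)^k\,\frac{ab}m\,\str_W\Upsilon\,.
  \end{align*}
  As $4ab=\nu^2-m^2\lambda^2$, this is the first claim.

  Now fix $\lambda>0$, the other sign being conjugate. Let
  $\mathcal S_j$ be the sum of the short blocks of the factor
  $\Sigma_j$. The finite-dimensional space
  $\mathcal S=\bigotimes_j\mathcal S_j$ is a sum of blocks, and by the
  K\"unneth formula it contains all the short ones. We have
  $\str_{\mathcal S}\Upsilon=\str_{\mathcal S_1}\Upsilon\cdot
  \prod_{j\geq2}\chi(\Sigma_j)=0$, since $\Sigma_2$ is a torus. The
  space $\mathcal S_1$ contains no $(0,1)$-form, because a positive
  line bundle on the sphere has no $H^1$. So $\alpha^+$ vanishes on
  $\mathcal S$, and by the computation above the long blocks in
  $\mathcal S$ have $\str_W\Upsilon=0$. The second claim follows.
\end{proof}

Let $s$ be real and large, and define
\[
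  g(v)=\frac1{\Gamma(s)}\int_0^v\frac{\sinh\lambda(v-w)}\lambda\,
  w^{s-1}\,dw\geq0\,.
\]
Its Laplace transform at $\mu>|\lambda|$ is
$\mu^{-s}/(\mu^2-\lambda^2)$. Hence for a long block
\[
  \frac{m\,\mu_W^{-s}}{\nu^2-m^2\lambda^2}
  =\int_0^\infty e^{-t\nu}g(mt)\,dt\,.
\]
Let $\mathcal G$ be the linear form on polynomials in $c$ defined by
$\mathcal G(U_m)=g(mt)$. The series $\Xi(s)$ converges absolutely, so
Lemma~\ref{lem:str} and \eqref{eq:char} give
\[
  \Xi(s)=-2\sum_\lambda\int_0^\infty
  \mathcal G\Bigl(2(c-\cosh u)\,\dot\Theta_1\Theta_2
  \prod_{j>2}\ch_j\Bigr)\frac{dt}t\,,
\]
where we used $\ch_2=2(c-\cosh u)\Theta_2$. From the definition of $g$
one finds, for $m\geq1$,
\begin{align*}
  \mathcal G\bigl(2(c-\cosh u)U_m\bigr)
  &=g(mt+t)+g(mt-t)-2\cosh u\cdot g(mt)\\
  &=\frac{t^{s+1}}{\Gamma(s)}\int_{-1}^1\frac{\sinh u(1-|w|)}u\,
  (m+w)^{s-1}\,dw\\
  &=\frac{t^{s+1}}{2\Gamma(s)}\iint_{|\gamma|+|w|\leq1}e^{-\gamma u}
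  (m+w)^{s-1}\,d\gamma\,dw\,.
\end{align*}
With the notation \eqref{eq:Y} we arrive at
\[
  \Xi(s)=-\sum_{m=1}^{n-1}\iint_{|\gamma|+|w|\leq1}(m+w)^{s-1}
  \Bigl(\frac1{\Gamma(s)}\int_0^\infty t^s\,\dot Y_m(t,\gamma)\,dt\Bigr)
  \,d\gamma\,dw\,.
\]

The functions $\dot Y_m$ decay exponentially as $t\to\infty$, since
$\Delta_H+\gamma\ell\geq|\ell|\geq\frac12$ on the bundles concerned.
By Lemma~\ref{lem:positive} the inner bracket continues
meromorphically, uniformly in $\gamma$, and takes the value
$\dot y_m(\gamma)$ at $s=0$. The outer integral converges for
$\Re s>-1$, even when $m=1$, because $\gamma$ runs over an interval of
length $2(1-|w|)$. Therefore
\[
  \Xi(0)=-\sum_{m=1}^{n-1}\iint_{|\gamma|+|w|\leq1}
  \frac{\dot y_m(\gamma)}{m+w}\,d\gamma\,dw\,.
\]
The weights are positive, so this is non-zero for suitable $e_j$. This
completes the proof of Theorem~\ref{thm:fail}.\qed

\end{document}
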